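\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\fl}{\mathfrak l}

\begin{document}
\title[Multiplicities of near-group categories of odd order]
{Multiplicities of near-group and quadratic categories of odd order: a classification and a sporadic case}
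\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15, 46L37}
\keywords{Near-group fusion category, quadratic category, Haagerup--Izumi category, modular data, Frobenius--Schur indicator}

\begin{abstract}
We determine the multiplicities $m\ge|G|$ of near-group fusion categories of type $G+m$ when $|G|\equiv1\pmod4$: necessarily $m=|G|$, with the single possible exception $C_5+40$. For $|G|\equiv3\pmod4$ we show that $m/|G|$ is $1$ or twice an odd number. We also prove that Haagerup--Izumi fusion rules of odd order have no categorification with multiplicity greater than one. These statements follow from one theorem on quadratic categories with an odd number of invertible objects, which computes the dimension of the non-invertible objects from their Frobenius--Schur indicators. The proof isolates the action of the modular group at the prime $2$ and counts self-dual objects in the Drinfeld center. Unitarity is not assumed.
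\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A near-group category of type $G+m$ is a fusion category with a group $G$ of invertible objects and exactly one further simple object $\varrho$, so that
\[
 \varrho^2=\sum_{g\in G}g+m\varrho .
\]
The basic problem, going back to Siehler \cite{Siehler}, is to decide which pairs $(G,m)$ occur. Put $n=|G|$. When $m\ge n$, the dimension of $\varrho$ is irrational and $m=kn$ for an integer $k$ \cite{EG,Izumi,Ostrik3}. The problem then has two parts.
\begin{enumerate}
\item \textbf{Existence for $k=1$.} Radchenko and Wheeler \cite{RW} constructed categories of type $G+n$ for all abelian groups with two generators. He, Liu, Lu, Palcoux and Ren \cite{HLLPR} obtained the cyclic case from the triangular prism equations. For the related Haagerup--Izumi categories see \cite{GSY,Huang}.
\item \textbf{Higher multiplicity $k\ge2$.} The category $C_3+6$ exists \cite{Izumi}, so this range is not empty. All multiplicities have been determined for $C_1$ and $C_2$ by Ostrik \cite{Ostrik2,Ostrik3}, for $C_3$ by Larson \cite{Larson}, for $C_4$ by Meng and Yu \cite{MY}, and for elementary abelian $2$-groups by Schopieray \cite{Schopieray}.
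\end{enumerate}

The closest earlier work is that of Schopieray, Wang and Yu \cite{SWY}. They prove that for odd $n$ the integer $k$ is $1$ or even, they bound the conductor of the dimension field, and they exclude every $k\ge1$ for certain groups of large $2$-rank. They also relate the second part of the problem to \emph{stretched} Haagerup--Izumi rules, in which the usual multiplicity one is replaced by a larger integer. To our knowledge, $C_1$ and $C_3$ are the only groups of odd order for which the list of multiplicities was known.

In this paper we treat even $k$ for groups of odd order. We prove that
\[
 n\equiv1\pmod 4,\quad m\ge n\qquad\Longrightarrow\qquad m=n\quad\text{or}\quad(n,m)=(5,40).
\]
Combined with \cite{RW,HLLPR}, this settles the range $m\ge n$ for every cyclic group of order $n\equiv1\pmod4$ other than $C_5$, in particular for every prime $p\equiv1\pmod4$ with $p>5$. We also show that no stretched Haagerup--Izumi category of odd order exists. Both results are special cases of Theorem~\ref{thm:main}, which concerns all quadratic categories with an odd number of invertible objects. The classification remains incomplete: for near-group categories we do not decide the pair $(5,40)$, the case $n\equiv3$, $k\equiv2\pmod4$, or the case of even order.

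The arguments of \cite{Ostrik2,Larson,Schopieray} bound the number of roots of unity needed to write a quadratic irrational, and this leaves infinitely many candidates $k$ for most groups. Our argument is modelled instead on Brauer's treatment of finite groups with a small Sylow $2$-subgroup \cite{Brauer,BSW}, where a few characters in the principal block and a count of involutions give an exact formula. Here we find four distinguished simple objects in the Drinfeld center. Bantay's formula for the second indicator \cite{Bantay} replaces the count of involutions, and it gives a single Diophantine equation.

Section~\ref{sec:main} states the main theorem and derives its corollaries. Section~\ref{sec:center} fixes conventions for modular data. Section~\ref{sec:local} splits the action of the modular group at one prime. Sections~\ref{sec:two} and~\ref{sec:count} prove the theorem, and Section~\ref{sec:conj} discusses the exceptional case.

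\section{Quadratic categories of odd order}\label{sec:main}

\subsection{The main theorem}
All fusion categories are over $\mathbb C$.

\begin{definition}[Quadratic category]
A non-pointed fusion category $\cC$ is \emph{quadratic} if its group $G$ of invertible objects acts transitively on the non-invertible simple objects. We write $n=|G|$, we let $h$ be the order of a stabilizer, and we let $s=n/h$ be the number of non-invertible simple objects. Their common Frobenius--Perron dimension $d$ satisfies
\begin{equation}\label{eq:d}
 d^2=h+md,
\end{equation}
where $m$ counts the non-invertible summands of $\varrho\otimes\varrho^*$ for any one of them. We call $\cC$ \emph{irrational} if $m>0$ and $d\notin\Q$.
\end{definition}

An irrational quadratic category is Galois conjugate to a pseudo-unitary one, by Thornton's theorem \cite[Theorem~IV.3.6]{Thornton}. Conjugation preserves fusion rules. We therefore always assume that $\cC$ is pseudo-unitary, and we use its spherical structure with positive dimensions. Put
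\[
 k=\frac mh,\qquad \mu=\sum_{V}\nu_2(V),\qquad P=h\mu^2,
\]
where $V$ runs over the non-invertible simple objects and $\nu_2$ is the second Frobenius--Schur indicator. Lemma~\ref{lem:Y} shows that $k$ is an integer. If $n$ is odd, then $s$ is odd, so an odd number of the $V$ are self-dual and $\mu$ is odd.

\begin{theorem}[Multiplicities in odd order]\label{thm:main}
Let $\cC$ be an irrational quadratic category with $|G|$ odd.
\begin{enumerate}
\item If $k$ is odd, then $k=\mu$.
\item If $k\equiv2\pmod4$, then $h\equiv3\pmod4$.
\item If $k\equiv0\pmod4$, then $h\equiv1\pmod4$, $\mu<0$, and
\[
 k=|\mu|\,(P+3),\qquad \mu^2(P+4)\ \text{ divides }\ s^2h(P+1)^2 .
\]
\end{enumerate}
\end{theorem}

For near-group categories, part~(1) is due to Schopieray, Wang and Yu \cite{SWY}. The category $C_3+6$ shows that case~(2) occurs.

\subsection{Consequences}
\begin{corollary}[Near-group categories]\label{cor:near}
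Suppose that a near-group category of type $G+m$ exists, with $n=|G|$ odd and $m\ge n$. Then one of the following holds:
\begin{enumerate}
\item $m=n$;
\item $n\equiv3\pmod4$ and $m/n$ is twice an odd integer;
\item $G=C_5$ and $m=40$.
\end{enumerate}
In particular, let $G$ be an abelian group with two generators, of order $n\equiv1\pmod4$ with $n\ne5$, and let $m\ge n$. Then a category of type $G+m$ exists if and only if $m=n$.
\end{corollary}
\begin{proof}
Here $s=1$, $h=P=n$ and $\mu=\pm1$. Since $m<d<m+1$, the category is irrational. In case~(3) of Theorem~\ref{thm:main} we have $k=n+3$, and $n+4$ divides $n(n+1)^2\equiv-36\pmod{n+4}$. As $n+4$ is odd and at least $5$, it equals $9$. The existence statement is proved in \cite{RW}; for cyclic groups see also \cite{HLLPR}.
\end{proof}

\begin{corollary}[Haagerup--Izumi rules]\label{cor:HI}
Let $G$ be an abelian group of odd order and let $r\ge1$. If the fusion rules with basis $\{g,\,g\varrho:g\in G\}$ and
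\[
 \varrho g=g^{-1}\varrho,\qquad \varrho^2=\one+r\sum_{g\in G}g\varrho
\]
have a categorification, then $r=1$.
\end{corollary}
\begin{proof}
Here $h=1$, $s=n$ and $k=rn$, and $d$ is irrational. Since $g\varrho g^{-1}=g^2\varrho$, all non-invertible simple objects are conjugate under $G$. They have the same indicator, so $|\mu|=n$. Case~(2) of Theorem~\ref{thm:main} is excluded by $h=1$. In case~(3), $n^2+4$ would divide $(n^2+1)^2\equiv9\pmod{n^2+4}$, which is impossible. Hence $rn=\mu=n$.
\end{proof}

\begin{corollary}[Free actions]\label{cor:free}
Let $\cC$ be a quadratic category in which $G$ has odd order and acts freely on the non-invertible simple objects. Then
\[
 d=\delta\quad\text{or}\quad d=\delta^3,\qquad\text{where }\ \delta=\frac{|\mu|+\sqrt{\mu^2+4}}2 .
\]
\end{corollary}
\begin{proof}
We have $h=1$, so $d-d^{-1}=k>0$ and $d$ is irrational. Now use $\delta-\delta^{-1}=|\mu|$ and $\delta^3-\delta^{-3}=|\mu|(\mu^2+3)$.
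\end{proof}

\section{Modular data of the center}\label{sec:center}

\subsection{Conventions}
Let $\cC$ be a spherical fusion category, with Drinfeld center $\cZ$ and forgetful functor $F$. Write $X_j$ for the simple objects of $\cZ$, with $X_0=\one$, and $\theta_j$ for their twists. We identify the complexified Grothendieck ring of $\cZ$ with column vectors in the basis $(X_j)$. Let $N_x$ be the matrix of multiplication by $x$, and let $C$ be the duality matrix.

Let $S$ be the unitary $S$-matrix, let $T=\operatorname{diag}(\theta_j)$, and put $U=S^{-1}TS$. The matrices $S$ and $U$ are symmetric, $S^2=C$ commutes with $T$, and $S_{0j}=\dim X_j/\dim\cC$. The entries of $(\dim\cC)S$ and the numbers $S_{0j}^{-2}$ are algebraic integers. The characters of the Grothendieck ring are
\[
 \chi_j(x)=(Sx)_j/S_{0j},
\]
and $SN_xS^{-1}=D_x:=\operatorname{diag}(\chi_j(x))$. Thus $U$ is multiplication by the element whose characters are the $\theta_j$. Both Gauss sums of $\cZ$ equal $\dim\cC$, and we choose between $S$ and $\overline S$ so that
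\begin{equation}\label{eq:braid}
 S=TUT=UTU .
\end{equation}
See \cite[Chapter~8]{EGNO} for these facts. Let $L$ be the order of $T$. We use four further results.

\smallskip
\noindent\textbf{(M1) Congruence property} \cite[Theorem~6.7]{NS10}. The assignment
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto T$,
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)\mapsto U$
defines a representation of $\SL_2(\Z/L\Z)$.

\smallskip
\noindent\textbf{(M2) Galois symmetry} \cite[Theorem~II]{DLN}. The entries of $S$ lie in $\Q(\zeta_L)$. For each automorphism $\sigma_a\colon\zeta_L\mapsto\zeta_L^a$ there are a permutation $j\mapsto\hat\sigma_a j$ and signs $\epsilon(j)$ such that $\sigma_a(S_{ij})=\epsilon(j)S_{i,\hat\sigma_a j}$ and $\theta_{\hat\sigma_a j}=\theta_j^{a^2}$. Substituting into $U=S^{-1}TS$ gives
\begin{equation}\label{eq:galoisU}
 \sigma_a(U)=U^{a^{-1}},\qquad a^{-1}\in(\Z/L\Z)^\times .
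\end{equation}

\smallskip
\noindent\textbf{(M3) Indicators} \cite[Theorem~4.1]{NS07}. For $V\in\cC$ simple,
\[
 \nu_M(V)=\sum_jS_{0j}\,\theta_j^M\,[F(X_j):V].
\]

\smallskip
\noindent\textbf{(M4) Generalized indicators} \cite[Sections~2 and~5]{NS10}. For $x\in\cZ$ simple and $M\ge1$, the entry $(U^{-M}D_xU^M)_{ij}$ is the trace of an operator $E$ on a space of dimension $(N_x^M)_{ij}$, and $E^M=\theta_i/\theta_j$.

\smallskip
The last statement is the Ng--Schauenburg formula for the trace of the rotation of $x^{\otimes M}$, applied to the spherical category $\cZ$, whose center is $\cZ\boxtimes\cZ^{\mathrm{rev}}$. The case $M=1$ reads $U^{-1}D_xU=TN_xT^{-1}$; it follows from \eqref{eq:braid} and fixes the orientation conventions. The case $M=2$, $i=j=0$ is Bantay's formula \cite{Bantay}:
\begin{equation}\label{eq:bantay}
 \nu(x):=\sum_j|(U^2)_{j0}|^2\chi_j(x)=
 \begin{cases}\pm1,&x\cong x^*,\\0,&x\not\cong x^*.\end{cases}
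\end{equation}

\subsection{The conjugate of the unit}
Let $\cC$ be an irrational quadratic category with $n$ odd. Let $d'=-h/d$ be the other root of \eqref{eq:d}, and put
\[
 \varepsilon=\frac{d^2}h=1+kd,\qquad \Delta=s^2(d-d')^2=s^2h(k^2h+4).
\]
Then
\begin{equation}\label{eq:dimC}
 \dim\cC=n(1+\varepsilon)=d\sqrt\Delta,\qquad
 \varepsilon^{-1}=1+kd',\qquad \varepsilon d'=-d .
\end{equation}
Write $\dim X_j=a_j+b_jd$, where $a_j$ and $b_j$ count the invertible and the non-invertible summands of $F(X_j)$. Forms of the next lemma appear in \cite{Schopieray,SWY}.

\begin{lemma}\label{lem:Y}
There is a self-dual simple object $Y$ of $\cZ$ such that $SY$ is the Galois conjugate of $S\one$ over $\Q$. It has the following properties.
\begin{enumerate}
\item $\dim Y=1+kd$, so $k\in\Z$. Moreover $\chi_Y(X_j)=a_j+b_jd'$.
\item $S_{0j}+S_{Yj}=a_j/n$, and $u_j:=S_{0j}-S_{Yj}$ lies in $\Q\sqrt\Delta$.
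\item If $a_j=0$, then $\chi_j(Y)=-1$, $S_{0j}=b_j/\sqrt\Delta$, and $b_j^2$ divides $\Delta$.
\item If $a_j>0$, then $\theta_j$ has odd order.
\end{enumerate}
\end{lemma}
\begin{proof}
The entries of $S\one$ lie in $\Q(d)$. By (M2), their conjugates form a column of $S$ up to a sign, and the sign is positive because the zeroth entries are. This column is real, so the corresponding object $Y$ is self-dual. Its dimension is $(1+\varepsilon)/(1+\varepsilon^{-1})=\varepsilon$, which proves~(1). By \eqref{eq:dimC},
\[
 S_{0j}=\frac{a_j}{n(1+\varepsilon)}+\frac{b_j}{\sqrt\Delta}.
\]
Taking traces to $\Q$ gives~(2). Part~(3) follows, since $S_{0j}^{-2}$ is an algebraic integer.

For $g\in G$ of order $o$ we have $\nu_o(g)^o=1$ and $\nu_{n^2}(g)=\nu_o(g)^{n^2/o}=1$. Summing (M3) over $G$ gives $\sum_jS_{0j}a_j\theta_j^{n^2}=n$. By~(2) and orthogonality, also $\sum_jS_{0j}a_j=n$. All $S_{0j}$ are positive, so $\theta_j^{n^2}=1$ whenever $a_j>0$.
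\end{proof}

\section{The modular group at one prime}\label{sec:local}

In this section $\cC$ is any spherical fusion category and $\ell$ is a prime. Write $L=L_\ell L'$, with $L_\ell$ a power of $\ell$ and $L'$ prime to $\ell$. Factor $T=T_\ell T'$ and $U=U_\ell U'$ into their $\ell$-parts and prime-to-$\ell$ parts. By (M1) and the Chinese remainder theorem, $T_\ell,U_\ell$ commute with $T',U'$, and each pair satisfies the braid relation. Hence
\[
 S=W_\ell W',\qquad W_\ell=T_\ell U_\ell T_\ell=U_\ell T_\ell U_\ell,\qquad W'=T'U'T'=U'T'U' .
\]
All these matrices are symmetric and unitary. By \eqref{eq:galoisU}, those with index $\ell$ have entries in $\Q(\zeta_{L_\ell})$, and the primed ones have entries in $\Q(\zeta_{L'})$.

The congruence \eqref{eq:frob} below is an analogue of the congruence between Adams operations and the Frobenius map. Congruences of this kind underlie the Cauchy theorem of Kashina, Sommerh\"auser and Zhu \cite{KSZ} and its categorical version in \cite{NS07}.

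\begin{proposition}[Local integrality]\label{prop:local}
Let $\fl$ be a prime of $\Q(\zeta_L)$ above $\ell$.
\begin{enumerate}
\item The entries of $U'$, and hence those of $(W')^{\pm1}$, are integral at $\fl$.
\item The entries of $(\dim\cC)W_\ell$ are integral at $\fl$, and $(\dim\cC)(W_\ell)_{00}$ is a unit at $\fl$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a power $M>1$ of the order of the residue field of $\fl$, with $M\equiv0\pmod{L_\ell}$ and $M\equiv1\pmod{L'}$. Then $T^M=T'$ and $U^M=U'$. Consider the linear map
\[
 \Psi(x)=W'^{-1}D_xW'=T^{-M}U^{-M}D_xU^MT^M .
\]
Let $x$ be simple. By (M4), $\Psi(x)_{ij}$ is the trace of $(\theta_j/\theta_i)^ME$. The $M$th power of this operator is $(\theta_i/\theta_j)^{1-M^2}$, so its eigenvalues are roots of unity of $\ell$-power order. Its trace is therefore congruent to the dimension $(N_x^M)_{ij}$. The matrices $N_x$ commute, so
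\begin{equation}\label{eq:frob}
 \Psi(y)\equiv N_y^M\pmod\fl\qquad\text{for every $\fl$-integral vector $y$.}
\end{equation}

Put $e=U'\one$. Then $N_e=U'$, $D_e=T'$ and $e^M=e$. The braid relation gives $\Psi(e)=W'^{-1}T'W'=U'=N_e$. Suppose that $e$ is not integral at $\fl$. Choose $c\in\fl$ such that $y=ce$ is integral and nonzero modulo $\fl$. Then
\[
 N_y=\Psi(y)\equiv N_y^M=c^{M-1}N_y\equiv0\pmod\fl,
\]
a contradiction. This proves~(1).

The first assertion of~(2) follows from $W_\ell=SW'^{-1}$. Let $\omega$ be the zeroth row of $(\dim\cC)W_\ell$. Then $\omega W'$ is the row $(\dim X_j)_j$, so $\omega_j\not\equiv0$ for some $j$. This row of dimensions is a left eigenvector of every $N_x$. Hence \eqref{eq:frob} gives, for simple $x$,
\[
 \omega D_x=\omega W'\,\Psi(x)\,W'^{-1}\equiv(\dim x)^M\omega\equiv(\dim x)\,\omega .
\]
It follows that $\chi_j\equiv\chi_0$ on integral vectors. The vector $y=W'^{-1}\one$ is integral, and the symmetry of $W_\ell$ gives $\omega_i=(\dim X_i)\chi_i(y)$ for all $i$. Therefore $\omega_0=\chi_0(y)\equiv\chi_j(y)\not\equiv0$.
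\end{proof}

\section{The action at the prime two}\label{sec:two}

From now on $\cC$ is an irrational quadratic category with $n$ odd. We take $\ell=2$ and write $T_o,U_o,W_o,L_o$ for the odd parts. Let $\theta_{j,2}$ be the $2$-part of $\theta_j$, and call $j$ \emph{singular} if $\theta_{j,2}\ne1$. By Lemma~\ref{lem:Y}, a singular $j$ has $a_j=0$ and $\chi_j(Y)=-1$. Put
\[
 z=U_2\one=\sum_jz_jX_j,\qquad f=\one-Y .
\]
Thus $U_2=N_z$ and $\chi_j(z)=\theta_{j,2}$. In particular $\dim z=\chi_Y(z)=1$. The vector $z$ has norm one and is fixed by $C$.

\subsection{Two preliminary lemmas}
\begin{lemma}\label{lem:z}
Let $\Delta_2$ be the largest power of $2$ dividing $\Delta$.
\begin{enumerate}
\item The matrix $W_2$ is integral at all odd primes. The numbers $\sqrt{\Delta_2}\,z_j$ are algebraic integers, and $\sqrt{\Delta_2}\,z_0$ is a unit at the primes above $2$.
\item The vector $\one+Y$ is fixed by $T_2$ and $U_2$. Moreover
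\[
 z_0=\frac{1+t}2,\qquad z_Y=\frac{1-t}2,\qquad
 t=\frac12f^{\mathsf T}W_2f=\sum_j\frac{u_j^2}2\,\theta_{j,2}.
\]
The weights $u_j^2/2$ are nonnegative rational numbers with sum $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an odd prime $\ell$, the matrix $U_2$ is a power of the prime-to-$\ell$ part of $U$. It is therefore integral at $\ell$, by Proposition~\ref{prop:local}(1). Since $dd'=-h$ is odd, $\dim\cC=d\sqrt\Delta$ differs from $\sqrt{\Delta_2}$ by a unit at $2$. Now~(1) follows from Proposition~\ref{prop:local}(2) and $z=T_2^{-1}W_2\one$.

By Lemma~\ref{lem:Y}, both $\one+Y$ and $S(\one+Y)$ vanish at the singular indices. So $T_2$ and $U_2$ fix $\one+Y$, and $z_0+z_Y=1$ because $U_2$ is symmetric. Also $z_0-z_Y=\frac12f^{\mathsf T}U_2f$. The remaining statements follow from $T_2f=f$ and $Sf=u$.
\end{proof}

We shall repeatedly use the following consequence of the inequality between arithmetic and geometric means. If $c$ is a nonzero cyclotomic integer, then the average of $|c|^2$ over the conjugates of $c$ is at least $1$. Equality holds only for roots of unity, by Kronecker's theorem. Since the Galois group commutes with complex conjugation, a cyclotomic integral vector of squared norm $r\in\Z$ has at most $r$ nonzero coordinates.

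\begin{lemma}\label{lem:square}
Suppose that $T_2^2=1$. Then $W_2$ is rational and $W_2^2=1$. For one of the two vectors $\xi=W_2\one$, $\xi=W_2Y$ we have
\[
 |(U^2)_{j0}|=S_{0j}\,|\chi_j(\xi)|\quad\text{for all $j$},\qquad \dim\xi=\pm(1+\mu d).
\]
\end{lemma}
\begin{proof}
The first assertions follow from $L_2\le2$ and $U_2^2=T_2^2=1$. By \eqref{eq:galoisU}, $U^2=U_o^2=\sigma(U_o)$ for some Galois automorphism $\sigma$. We have $U_o\one=T_o^{-1}W_o\one=T_o^{-1}W_2S\one$, and $\sigma(S\one)$ is $S\one$ or $SY$. As $W_2$ commutes with $S$, we obtain $U^2\one=\sigma(T_o^{-1})S\xi$. This gives the first formula.

The unit is the only self-dual invertible object of $\cC$. Hence (M3) gives
\[
 (U^2)_{00}=\sum_jS_{0j}^2\theta_j^2=\frac1{\dim\cC}\sum_V\nu_2(V)\dim V=\frac{1+\mu d}{\dim\cC},
\]
where $V$ runs over all simple objects. The second formula follows.
\end{proof}

\subsection{Multiplicities not divisible by four}
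\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $k$ is odd, then $\Delta_2=1$. By Lemma~\ref{lem:z}, $z$ is an integral vector of norm one with $z_0\ne0$. It is thus a multiple of $\one$, and $\dim z=1$ gives $z=\one$. So $T_2=W_2=1$. By Lemma~\ref{lem:square}, $1+\mu d$ equals $\pm1$ or $\pm(1+kd)$. Since $d$ is irrational and $\mu\ne0$, we conclude that $\mu=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $k\equiv2$ and $h\equiv1\pmod4$. Then $\Delta_2=8$. By Lemma~\ref{lem:z}, $\sqrt2+\sqrt2\,t$ is an algebraic integer and a unit at $2$. So $\sqrt2\,t$ is a nonzero algebraic integer.

For $a\equiv1\pmod{L_o}$, put $\psi(a)=\sigma_a(\sqrt\Delta)/\sqrt\Delta$. This is a quadratic character of conductor $8$. Now $t=\frac12f^{\mathsf T}W_o^{-1}u$, and $\sigma_a$ fixes $W_o$, so $\sigma_a(t)=\psi(a)t$. As $t\in\Q(\zeta_{L_2})$, it is a rational multiple of $\sqrt2$ or of $\sqrt{-2}$. Consequently $|t|\ge1/\sqrt2$.

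On the other hand, averaging $\psi(a)\sigma_a(t)$ over $a$ gives
\[
 t=\sum_j\frac{u_j^2}2\,p(\theta_{j,2}),\qquad
 p(\zeta)=\operatorname*{avg}_a\psi(a)\zeta^a .
\]
For a root of unity $\zeta$ of $2$-power order, $|p(\zeta)|=1/\sqrt2$ if the order is $8$, and $p(\zeta)=0$ otherwise. The index $j=0$ has positive weight and $p(1)=0$. Hence $|t|<1/\sqrt2$, a contradiction.
\end{proof}

\subsection{Four distinguished objects}
For the rest of the proof, assume that $4$ divides $k$. Then $\Delta_2=4$.

\begin{proposition}[The $2$-part of the twist]\label{prop:four}
We have $T_2^2=1$ and $h\equiv1\pmod4$. There are self-dual simple objects $Z_+,Z_-$ of $\cZ$ with $a_\pm=0$ and $\theta_{\pm,2}=\pm1$, and signed objects $A=\pm Z_+$, $B=\pm Z_-$, such that
\begin{equation}\label{eq:z}
 z=\tfrac12(\one+Y+A+B).
\end{equation}
The nonzero integers $\alpha=\dim A/d$ and $\beta=\dim B/d$ satisfy $\alpha+\beta=-k$.
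\end{proposition}
\begin{proof}
By Lemma~\ref{lem:z}, $1+t$ is an algebraic integer and a unit at $2$, and all conjugates of $t$ have modulus at most $1$. If $t\ne0$, then $t$ is a root of unity in $\Q(\zeta_{L_2})$, and $1+t$ is not a unit at $2$. So $t=0$. Thus $2z=\one+Y+w$, where $w$ is an integral vector of squared norm $2$ with $w_0=w_Y=0$.

The equations $\dim z=\chi_Y(z)=1$ give $\dim w=-kd$ and $\chi_Y(w)=-kd'$. Equivalently,
\begin{equation}\label{eq:w}
 \sum_jw_ja_j=0,\qquad \sum_jw_jb_j=-k .
\end{equation}
If $w$ had only one nonzero coordinate, that coordinate would be a rational number with square $2$. So there are exactly two, say $w_i$ and $w_j$, and they are roots of unity of $2$-power order. Such a root has trace zero unless it is $\pm1$. Since $k\ne0$, the second equation of \eqref{eq:w} shows that one of them, say $w_i$, is $\pm1$. Since $(a_j,b_j)\ne(0,0)$, it then follows from \eqref{eq:w} that $w_j$ is rational too.

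Hence $z$ is real. As $U_2$ is symmetric and unitary, $z^{-1}=U_2^{-1}\one=\overline z=z$. So $z^2=\one$ and $T_2^2=U_2^2=1$. The braid relation now gives
\[
 z^{\mathsf T}T_2z=(U_2T_2U_2)_{00}=(T_2U_2T_2)_{00}=z_0=\tfrac12 .
\]
Therefore exactly one of the two objects in $w$ is singular. Call it $Z_-$, and call the other $Z_+$. Then $a_-=0$, and \eqref{eq:w} gives $a_+=0$ and $\alpha+\beta=-k$. Both objects are self-dual, because duality fixes $z$ and preserves twists.

Finally, $W_2$ is rational, so $S=W_2W_o$ has entries in $\Q(\zeta_{L_o})$. This field contains $\sqrt\Delta$ and is unramified at $2$. So the odd integer $\Delta/4$ is congruent to $1$ modulo $4$. Since $\Delta/4\equiv h\pmod4$, we get $h\equiv1\pmod4$.
\end{proof}

Since $W_2\one=T_2z$, and $W_2$ fixes $\one+Y$, we have
\begin{equation}\label{eq:xi}
 W_2\one=\tfrac12(\one+Y+A-B),\qquad W_2Y=\tfrac12(\one+Y-A+B).
\end{equation}
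Let $\xi$ be the one of these two vectors selected by Lemma~\ref{lem:square}.

\begin{lemma}[Values of $\xi$]\label{lem:values}
Either $\alpha=-\mu$ or $\beta=-\mu$. Moreover $\alpha$ divides $\beta$, and
\[
 \chi_0(\xi)=1+\mu d,\qquad \chi_Y(\xi)=1+\mu d',\qquad
 \chi_+(\xi)^2=\frac{k^2}{\alpha^2},\qquad \chi_-(\xi)=0 .
\]
\end{lemma}
\begin{proof}
The vectors \eqref{eq:xi} have dimensions $1-\beta d$ and $1-\alpha d$. Lemma~\ref{lem:square} and the irrationality of $d$ give the first assertion and the value of $\chi_0(\xi)$. The value of $\chi_Y(\xi)$ is its conjugate.

Since $SW_2=W_o$ commutes with $T_2$, the vector $S\xi$ is fixed by $T_2$. Hence $\chi_-(\xi)=0$. Together with $\chi_-(z)=\chi_-(Y)=-1$, this gives $\chi_-(A)=\chi_-(B)=-1$. The symmetry of $S$ gives $\alpha\chi_+(B)=\beta\chi_-(A)$. So $\chi_+(B)=-\beta/\alpha$, which is an algebraic integer. Finally $\chi_+(z)=1$ and $\chi_+(Y)=-1$ give $\chi_+(A)=2+\beta/\alpha$. Thus $\chi_+(\xi)=\pm(1+\beta/\alpha)=\mp k/\alpha$.
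\end{proof}

\section{Counting self-dual objects}\label{sec:count}

We keep the assumption that $4$ divides $k$.

\subsection{A parity argument}
The following is an analogue of Burnside's theorem that a group of odd order has no nontrivial real irreducible character.

\begin{proposition}[A single self-dual singular object]\label{prop:real}
For every singular $j$, the integer $b_j$ is odd. The only self-dual singular simple object is $Z_-$.
\end{proposition}
\begin{proof}
Suppose that $j$ is singular and $b_j$ is even. Then $S_{0j}=b_j/\sqrt\Delta$ is integral at $2$, and so is the column $SX_j$, whose entries are $S_{0j}\chi_j(X_i)$. By Proposition~\ref{prop:local}, $W_2X_j=W_o^{-1}SX_j$ is integral at $2$. It is also rational, integral at odd primes, and of norm one. So it is a basis vector up to sign, and the same holds for $U_2X_j=T_2W_2T_2X_j$.

In particular $U_2X_j$ is an eigenvector of $T_2$. Hence $W_2X_j=U_2T_2U_2X_j=\pm X_j$, so $X_j$ is a common eigenvector of $T_2$ and $U_2$. The braid relation forces the two eigenvalues to agree. Thus $zX_j=-X_j$, contrary to $\dim z=1$. This proves the first assertion.

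The matrix $W_o$ commutes with $T_2$, so it preserves the span of the singular objects. It is symmetric and integral at $2$, and $W_o^2=S^2=C$. For singular $j$, the formula $S=W_2W_o$ and \eqref{eq:xi} give
\[
 (W_o)_{-,j}=\pm2S_{0j}=\pm\frac{2b_j}{\sqrt\Delta},
\]
with a sign independent of $j$. Suppose that $X_i\ne Z_-$ is singular and self-dual. Then $C_{ii}=1$ and $C_{i,-}=0$, so
\[
 \sum_{j\ \mathrm{singular}}(W_o)_{ij}^2=1,\qquad
 \sum_{j\ \mathrm{singular}}(W_o)_{ij}\,b_j=0 .
\]
Reduce modulo a prime above $2$. All $b_j$ are odd, so the first sum is congruent to the square of the second. This is a contradiction.
\end{proof}

\subsection{The Diophantine equation}
\begin{proposition}[Counting identity]\label{prop:count}
We have
\begin{equation}\label{eq:master}
 (P-1)k+4\mu-\frac{k^2}\alpha=\pm4\beta .
\end{equation}
\end{proposition}
\begin{proof}
Put $v=2(\one-z)=\one-Y-A-B$. Then $(Sv)_i=4S_{0i}$ if $i$ is singular, and $(Sv)_i=0$ otherwise. We evaluate
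\[
 \Sigma=(\dim\cC)\sum_i\nu(X_i)\,(Sv)_i
\]
in two ways. By \eqref{eq:bantay} and Proposition~\ref{prop:real}, only $Z_-$ contributes, so $\Sigma=\pm4\beta d$.

Next, $\chi_j(\xi)$ is real, because $\xi$ is a rational combination of self-dual objects. So \eqref{eq:bantay} and Lemma~\ref{lem:square} give $\nu(X_i)=\sum_jS_{0j}\chi_j(\xi)^2S_{ij}$. Using $S^2v=v$, we obtain
\[
 \Sigma=\sum_jv_j\,(\dim X_j)\,\chi_j(\xi)^2
 =(1+\mu d)^2-\varepsilon(1+\mu d')^2-\frac{k^2}\alpha\,d,
\]
where the last step is Lemma~\ref{lem:values}. By \eqref{eq:dimC}, and since $d^2=h\varepsilon$ and $\varepsilon d'^2=h$,
\[
 (1+\mu d)^2-\varepsilon(1+\mu d')^2=(P-1)(\varepsilon-1)+4\mu d=\bigl((P-1)k+4\mu\bigr)d .
\]
Dividing by $d$ gives \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Proposition~\ref{prop:four}, $h\equiv1\pmod4$, and so $P\equiv1\pmod4$. The integer $\beta$ is odd by Proposition~\ref{prop:real}, and hence so is $\alpha$. Write $\beta=y\alpha$ and put $\kappa=1+y=-k/\alpha$. Then $y$ is odd, and $\kappa$ is a nonzero multiple of $4$. Dividing \eqref{eq:master} by $-\alpha$ gives
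\begin{equation}\label{eq:reduced}
 \kappa(P+y)-\frac{4\mu}\alpha=\pm4y .
\end{equation}
Note that $\kappa(P+y)$ is divisible by $16$. We treat the two cases of Lemma~\ref{lem:values}.

Suppose that $\beta=-\mu$. Then $\mu/\alpha=-y$, so $\kappa(P+y)$ equals $0$ or $-8y$. The second value is not divisible by $16$. Hence $y=-P=-h\mu^2$. But $y$ divides $\mu$, so $y=-1$ and $\kappa=0$, a contradiction.

Therefore $\alpha=-\mu$, and \eqref{eq:reduced} reads $\kappa(P+y)+4=\pm4y$. With the positive sign, $\kappa(P+y-4)=-8$, although the left side is divisible by $16$. With the negative sign, $\kappa(P+y+4)=0$. Hence $y=-(P+4)$, and
\[
 k=-\alpha\kappa=-\mu(P+3),\qquad \beta=\mu(P+4).
\]
As $k>0$, we have $\mu<0$. Finally
\[
 k^2h+4=P(P+3)^2+4=(P+1)^2(P+4).
\]
By Lemma~\ref{lem:Y}(3), $\beta^2=\mu^2(P+4)^2$ divides $\Delta=s^2h(P+1)^2(P+4)$. This is the stated divisibility.
\end{proof}

\section{The exceptional case and a conjecture}\label{sec:conj}

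The two alternatives in Theorem~\ref{thm:main} for $h\equiv1\pmod4$ have a common description.

\begin{remark}[Groups of Lie rank one]\label{rem:lie}
Define $q>1$ by $q+q^{-1}=P+2$. In case~(1) of Theorem~\ref{thm:main} we have $\dim Y=q$. In case~(3), the four objects $\one,Y,Z_+,Z_-$ have dimensions
\[
 1,\qquad q^3,\qquad q(q-1),\qquad (q-1)(q+1)^2 .
\]
When $q$ is a prime power, the first value is the degree of the Steinberg character of $\SL_2(q)$, and the last four are character degrees of the unitary group $\mathrm U_3(q)$. Here $q$ is instead a real quadratic unit.
\end{remark}

For the pair $(5,40)$, the proof shows that $q=(7+3\sqrt5)/2$, $d=20+9\sqrt5$ and $\nu_2(\varrho)=-1$. It also gives $F(Z_+)=\varrho$ and $F(Z_-)=9\varrho$, so that $\varrho$ would carry a half-braiding. We have found no obstruction to these data. Together with the analogy in Remark~\ref{rem:lie}, which is only heuristic, this suggests the following.

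\begin{conjecture}[A sporadic near-group category]
There is a near-group category of type $C_5+40$.
\end{conjecture}

\begin{remark}[The remaining residue class]
If $h\equiv3$ and $k\equiv2\pmod4$, then $\Delta_2\ge16$. Lemma~\ref{lem:z} still shows that $z$ involves at most $\Delta_2$ simple objects. However, our proof of Proposition~\ref{prop:real} uses $\Delta_2=4$, and without it the counting identity may receive contributions from further self-dual objects. This case contains $C_3+6$, and we leave it open.
\end{remark}

\end{document}
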